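# Beyond window functions: query-optimal quantum phase estimation with high success probability

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum phase estimation (QPE) is often required to return one of the two $m$-bit strings nearest to an eigenphase, with a very small failure probability $\delta$. The best known methods use the Kaiser or the prolate spheroidal window. We prove that no window is optimal for this task, and we determine the optimum. Write $M=2^m$ and $L=\ln(1/\delta)$. For $L\le M^2$, the least possible number of queries is $\frac M\pi(L-\frac12\ln L+O(1))$, whereas every window needs at least $\frac M\pi(L+\frac12\ln L-O(1))$. At equal cost, the failure probability is smaller than that of every window by a factor $\Omega(L)$. The optimum is attained by a coherent signal processing circuit that uses the $m$ output qubits and no others. We also determine, for every eigenphase, the leading constant of the optimal *expected* query count. For large $m$ it lies between 25% and 50% below that of any fixed-cost algorithm, windows included.

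## I. Introduction

QPE writes an approximation to an eigenphase of a unitary $U$ into a register of $m$ qubits. A generic eigenphase has no $m$-bit representation, so the textbook circuit spreads its output over many strings even when the input is an exact eigenstate. This is the *bit discretization error*. It matters most when QPE is called coherently many times inside a larger algorithm, such as the estimation of observables [1], because the errors of the calls accumulate.

Two remedies have been studied. One prepares a tapered window state on an enlarged phase register and ignores the additional bits. The other uses the quantum singular value transform (QSVT) to sharpen the decision made for each bit. Greenaway, Pol and Sim [2] compared them by simulation. They found the Kaiser window to be much better than QSVT QPE and concluded that QPE gains little from QSVT. Patel et al. [3] showed that the discrete prolate spheroidal sequence (DPSS) is the optimal taper, and recent work has concentrated on preparing that state cheaply [4,5].

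Here we optimize the success probability of Ref. [2] over *all* algorithms. We find that quantum signal processing (QSP) outperforms every window once it is used to prepare the window, rather than to extract bits one at a time. It also removes the additional qubits. If the algorithm may stop early, or may occasionally raise a flag instead of answering, the leading constant of the cost can be lowered as well.

Section II defines the task and reviews earlier work. Section III states the results, and Section IV discusses their scope. The proofs are in the appendices. All results are analytical, and no simulations were performed.

## II. Recent developments on QPE

Let $U|\psi\rangle=e^{i\theta}|\psi\rangle$, and set
$$M=2^m\ge4,\qquad a=2\pi/M,\qquad \theta_y=ya\quad(y\in\mathbb Z_M).$$
As in Ref. [2], an output $y$ is *correct* if $|\theta-\theta_y|\le a$, with distances measured on the circle. The *failure probability* $\delta$ is the largest probability of an incorrect output over all $\theta$. A *query* is one application of controlled-$U$ or of controlled-$U^\dagger$. For an algorithm with $N$ queries we write
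$$A=\frac{\pi(N+1)}M,\qquad \hat A=A\Big(1+\frac2{M^2}\Big),\qquad L=\ln\frac1\delta .$$

Mande and de Wolf [6] proved that the query complexity is $\Theta(ML)$. Comparisons between good methods therefore concern the leading constant and the terms after it.

### A. Phase estimation using window functions

A *window algorithm* proceeds in four steps.

1. Prepare a state $\sum_{n=0}^Nw_n|n\rangle$.
2. Apply $U^n$ controlled on $n$.
3. Apply an inverse quantum Fourier transform (QFT) of size $R\ge N+1$, where $R$ is a multiple of $M$.
4. Merge each block of $R/M$ consecutive outcomes into one $m$-bit string.

We also include the variant in which a random phase offset makes the estimate continuous before it is rounded [3,4]. This class contains the rectangular, cosine, Kaiser [7] and DPSS algorithms. The DPSS gives the optimal confidence interval [3,8]. A coherent implementation that reaches failure probability $\delta$ uses $\log_2L+O(1)$ additional phase qubits.

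### B. Phase estimation using signal processing

The QSVT algorithms of Martyn et al. [9] and Rall [10] apply an approximate sign function once per bit, and Rall's version leaves no garbage. Better polynomials for this purpose have since been proposed [11]. Laneve [12] extended QSP to several control qubits and used it to locate a phase in one of several separated arcs. We use his characterization in the following form.

**Lemma 1.** (i) *For $U=e^{i\theta}I$, the probability that an algorithm halts within $N$ queries with a given output is a trigonometric polynomial in $\theta$ of degree at most $N$.*

(ii) *Any $2^b$ nonnegative trigonometric polynomials of degree at most $N$ that sum to $1$ are the output probabilities of a unitary $N$-query circuit with $b$ qubits besides the system.*

Part (i) is the usual polynomial method, and part (ii) follows from Ref. [12]. Appendix A recalls both proofs.

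### C. Where a window loses

Rounding a continuous estimate gives output probabilities that are differences of a *monotone* step function, namely the distribution function of the error. Nonnegative probabilities require less. The step only has to be monotone under translation by a whole grid spacing, and it may ripple on shorter scales.

Steps with ripples can be sharper. Eremenko and Yuditskii [13] showed that the best uniform approximation of $\operatorname{sgn}x$ on $|x|\ge A$ by an entire function of exponential type one has error asymptotic to $\sqrt{2/(\pi A)}\,e^{-A}$. The corresponding prolate tail has order $\sqrt A\,e^{-A}$ [14].

Differences of the extremal step of Ref. [13] take negative values, so they are not probabilities. The main task below is to restore positivity while losing only a constant factor, independent of $m$ and $N$.

## III. Analytical results

### A. Success probability

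**Theorem 1.** (a) *For every $N\ge M-1$ there is an $N$-query algorithm with*
$$\delta\le\frac{7.5\,e^{-A}}{\sqrt{A-5/4}}. \tag{1}$$

(b) *Every algorithm with at most $N\ge1$ queries satisfies*
$$\frac\delta{1-\delta}\ge\frac{e^{-\hat A}}{\sqrt{2\pi\hat A+3\pi/2}}. \tag{2}$$

**Theorem 2.** *There is an absolute constant $c>0$ such that every window algorithm with $N\ge M-1$ satisfies*
$$\delta\ge c\sqrt A\,e^{-\hat A}. \tag{3}$$

The proofs are in Appendices B, C and D. For $A\le M^2$ we have $\hat A\le A+2$. In this range the optimal failure probability is $\Theta(e^{-A}/\sqrt A)$, and every window is worse by a factor $\Omega(A)$.

The size of this factor can be seen for windows with a random offset. Appendix D shows that they satisfy $\delta\ge(1-\lambda_0)/2$, where $\lambda_0$ is the largest DPSS eigenvalue for an arc of length $a$. As $M\to\infty$ at fixed $A$, this eigenvalue tends to the prolate eigenvalue with parameter $A/2$. For large $A$, Fuchs's formula [14] then gives $(1-\lambda_0)/2\sim\sqrt{2\pi A}\,e^{-A}$, which is about $A/3$ times the right side of Eq. (1).

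### B. Costs of the implementations

Solving Eqs. (1)–(3) for $A$ gives the query costs.

**Corollary 3.** *For $2\le L\le M^2$, the least number of queries that achieves failure probability $e^{-L}$ is*
$$N_{\rm opt}=\frac M\pi\Big(L-\frac12\ln L+O(1)\Big).$$
*Every window algorithm needs at least $\frac M\pi\big(L+\frac12\ln L-O(1)\big)$ queries. The implied constants are absolute.*

The restriction on $L$ is mild. For $m=5$ it reads $\delta\ge e^{-1024}$.

The optimal algorithm is also economical in qubits and gates.

**Theorem 4.** *Equation (1) is attained by a unitary circuit on the system and exactly $m$ further qubits. It maps*
$$|0\rangle|\psi\rangle\longmapsto\sum_yB(e^{i(\theta-\theta_y)})\,|y\rangle|\psi\rangle$$
*for a polynomial $B$. If $N+1=(d+1)M$ for an integer $d$, the circuit can be taken as follows.*

1. *Apply a unitary $W_0$ to the phase register.*
2. *For $k=1,\dots,d$, apply $U^M$ controlled on the first phase qubit, and then a unitary $W_k$ on the phase register.*
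3. *Apply the controlled powers $U,U^2,\dots,U^{M/2}$ and the inverse QFT of textbook $m$-bit QPE.*

*Apart from the queries, this circuit has $O(N)$ one- and two-qubit gates.*

Steps 1 and 2 prepare a window whose amplitudes depend on the unknown phase through $e^{iM\theta}$. They give a way of combining windows with QSP, a possibility raised in the outlook of Ref. [2]. No garbage is left, so the circuit applies directly to superpositions of eigenstates.

Table I evaluates the bounds for the five-bit benchmark of Ref. [2].

| Method | Queries | Phase qubits | Failure probability |
|---|---|---|---|
| QSVT QPE, as reported in [2] | 1984 | 5 | $5.2\times10^{-3}$ |
| Kaiser window, as reported in [2] | 511 | 9 | $5.2\times10^{-8}$ |
| Theorem 4, $d=1$ | 63 | 5 | $2.7\times10^{-4}\le\delta\le6.3\times10^{-3}$ |
| Theorem 4, $d=5$ | 191 | 5 | $5.6\times10^{-10}\le\delta\le1.2\times10^{-8}$ |
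| Theorem 4, $d=15$ | 511 | 5 | $7.4\times10^{-24}\le\delta\le1.6\times10^{-22}$ |

*Table I. The last three rows are evaluations of Eqs. (1) and (2), and their lower limits apply to every algorithm. The reported Kaiser value is far from the best that a window can do. The comparison with the best window is the asymptotic one in Theorem 2.*

### C. Pushing the cost lower by stopping early

Theorem 1(b) shows that a fixed-cost algorithm cannot improve on the leading term $ML/\pi$, apart from a relative correction $O(M^{-2})$. We now keep the same requirement on $\delta$ but count the expected number of queries.

Let $\beta(\theta)\in[0,a/2]$ be the distance from $\theta$ to the nearest grid point, and define
$$\Gamma(\beta)=\int_\beta^a\sqrt{\frac{\cos\beta-\cos\tau}{\cos\tau-\cos a}}\;d\tau. \tag{4}$$
This function is continuous, positive and decreasing on $[0,a/2]$.

**Theorem 5.** *Fix $m$ and let $\delta\to0$.*

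(a) *There is an algorithm with failure probability at most $\delta$ whose expected query count is at most $(1+o(1))L/\Gamma(\beta(\theta))$, uniformly in $\theta$.*

(b) *For each $\theta$, every algorithm with failure probability at most $\delta$ has expected query count at least $(1-o(1))L/\Gamma(\beta(\theta))$.*

A single algorithm is thus asymptotically optimal at every phase. It first makes a cheap guess, and then spends almost all of its queries checking the guess with a one-qubit QSP filter. It starts again if the check fails.

This two-stage structure follows the Yamamoto–Itoh scheme for channels with feedback [15]. Abstention and sequential tests have been studied in phase estimation for other resources and figures of merit [16,17]. The new ingredients here are the optimal filter and the constant (4). The proof is in Appendix E.

A single round of the algorithm has a coherent version. It uses $m+1$ qubits and at most $(1+o(1))L/\Gamma(a/2)$ queries. It raises a failure flag with probability $o(1)$, and it gives an unflagged incorrect answer with probability at most $\delta$.

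### D. Scaling with the bits of precision

Put $t=\beta/a\in[0,\frac12]$. Writing the differences of cosines in Eq. (4) as products of sines gives
$$\Gamma(ta)=a\,\gamma(t)\big(1+O(M^{-2})\big),\qquad \gamma(t)=\int_t^1\sqrt{\frac{x^2-t^2}{1-x^2}}\,dx=\mathbf E(k)-t^2\,\mathbf K(k).$$
Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $k=\sqrt{1-t^2}$. The function $\gamma$ decreases from $\gamma(0)=1$ to $\gamma(\frac12)=0.6719\ldots$

The saving does not require $\delta$ to be small in terms of $m$.

**Corollary 6.** *For every $\eta>0$ there are $M_0$ and $L_0$ with the following property. For all $M\ge M_0$ and $L\ge L_0$, some algorithm with failure probability at most $e^{-L}$ has, at every phase, expected query count at most*
$$(1+\eta)\,\frac{ML}{2\pi\gamma(t)} .$$

The ratio to the fixed-cost optimum $ML/\pi$ is $1/(2\gamma(t))$. It equals $\frac12$ on the grid and is below $0.745$ at every phase.

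## IV. Conclusions and outlook

**Utility of signal processing and window functions.** The evidence in Ref. [2] concerns one bit-by-bit use of QSVT, and it does not extend to signal processing in general. For $m$-bit outputs, QSP attains the optimal fixed cost up to $O(M)$ queries and needs no additional qubits. Windows have the right leading term, but they miss the optimum by at least $\frac M\pi(\ln L-O(1))$ queries. In expected cost they also miss the leading constant.

**Future directions.** The bounds (1) and (2) differ by a factor of about 19 when $1\ll A\ll M^2$, and the exact prefactor remains open. So does the exact fixed-cost exponent when $L\gg M^2$. Theorem 5 is asymptotic, and we have not estimated the values of $\delta$ at which its saving appears. Its coherent version is useful only when a small flagged failure probability can be tolerated. Finally, we have assumed exact gates. The numerical conditioning and fault-tolerant synthesis of the $W_k$ remain to be studied.

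## Appendix A: Circuit details

**Proof of Lemma 1.** For a fixed measurement record, every amplitude is a Laurent polynomial in $z=e^{i\theta}$. Each query widens the common range of exponents by at most one. Taking squared moduli and summing over records proves (i).

For (ii), we recall the factorization of Refs. [12,18]. Let $v(z)=\sum_{k=0}^dv_kz^k$ take values in $\mathbb C^{2^b}$ and have unit norm on $|z|=1$. If $d\ge1$, the coefficient of $z^d$ in $\|v\|^2$ vanishes, so $v_0\perp v_d$. Choose a unitary $W_d$ with
$$W_d^\dagger v_0\in\mathbb C|00\cdots0\rangle,\qquad W_d^\dagger v_d\in\mathbb C|10\cdots0\rangle,$$
and put $D(z)=\operatorname{diag}(1,z)\otimes I$. Then $D(z)^{-1}W_d^\dagger v(z)$ is a polynomial of unit norm and degree at most $d-1$. By induction,
$$v(z)=W_dD(z)W_{d-1}\cdots D(z)W_0|0\rangle. \tag{A1}$$
Each $D(z)$ is one query. The Fejér–Riesz theorem writes each of the given probabilities as the squared modulus of a polynomial of degree at most $N$, and (ii) follows. ∎

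**Proof of Theorem 4.** Appendix B constructs a trigonometric polynomial $p\ge0$ of degree at most $N$ with $\sum_yp(\theta-\theta_y)=1$. The output probabilities $p(\theta-\theta_y)$ satisfy Eq. (1). Write $p(\theta)=|B(e^{i\theta})|^2$. Applying Eq. (A1) to the vector with entries $B(ze^{-i\theta_y})$ gives the first claim.

If $N+1=(d+1)M$, take the polyphase decomposition [18]
$$B(z)=\sum_{r=0}^{M-1}z^rB_r(z^M),\qquad\deg B_r\le d.$$
Parseval's identity gives
$$M\sum_r|B_r(z^M)|^2=\sum_y|B(ze^{-i\theta_y})|^2=1 .$$
By Eq. (A1) with $z^M$ in place of $z$, steps 1 and 2 can therefore prepare $\sqrt M\sum_rB_r(z^M)|r\rangle$. Step 3 maps this state to $\sum_yB(ze^{-i\theta_y})|y\rangle$. The number of queries is $dM+M-1=N$.

Each $W_k$ is prescribed on at most two basis vectors. An isometry from one qubit to $m$ qubits can be implemented with $O(2^m)$ one- and two-qubit gates and no further qubits [19]. The total gate count is $O((d+1)M)=O(N)$. ∎

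## Appendix B: The optimal output distribution

We prove Theorem 1(a). We first work on the real line with unit grid spacing. Put $\sigma=2A\ge2\pi$ and
$$\varepsilon=\frac{(1+e^{-A})\,e^{-A}}{\sqrt{2\pi(A-5/4)}}<\frac18 .$$

**A step with decaying ripples.** Define
$$\Omega(x)=\int_0^\sigma e^{(s-\sigma)/2}\cos\Big(s\sqrt{x^2-\tfrac14}\Big)\,ds .$$
This is an average of continuous Dolph–Chebyshev patterns. It is even and entire, and $|\Omega(x)|\le Ce^{\sigma|x|}$ on $\mathbb C$. We need three further properties.

First, for real $x\ge\frac12$ and $v=\sqrt{x^2-1/4}$, integration gives
$$\Omega(x)=\operatorname{Re}\frac{e^{i\sigma v}-e^{-A}}{1/2+iv},\qquad\text{so}\qquad|\Omega(x)|\le\frac{1+e^{-A}}x. \tag{B1}$$

Second, for $0\le x\le\frac12$ and on the imaginary axis, the cosine becomes a hyperbolic cosine. Hence
$$0<\Omega(x)\le\Omega(i\xi)\qquad(0\le x\le\tfrac12,\ \xi\in\mathbb R). \tag{B2}$$

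Third, with $w=\sqrt{\xi^2+1/4}$,
$$\Omega(i\xi)=\frac{e^{\sigma w}-e^{-A}}{2w+1}+\frac{e^{-A}}2\int_0^\sigma e^{-s(w-1/2)}ds\ge\frac{e^{\sigma w}}{2w+1}.$$
The inequality uses $\int_0^1e^{-sr}ds\ge1/(1+r)$ for $r\ge0$. Substituting $2w=1+r$, and using $(1+r)\sqrt{2+r}\le\sqrt2\,e^{5r/4}$, we get
$$\int_{\mathbb R}\frac{d\xi}{\Omega(i\xi)}\le e^{-A}\int_0^\infty\frac{(1+r)\sqrt{2+r}}{\sqrt r}\,e^{-Ar}dr\le e^{-A}\sqrt{\frac{2\pi}{A-5/4}}. \tag{B3}$$

Now interpolate a step at the zeros of $\Omega$, a device familiar from Beurling–Selberg problems [20]:
$$T(x)=\frac12+\frac x{2\pi}\int_{\mathbb R}\frac{\Omega(x)/\Omega(i\xi)-1}{x^2+\xi^2}\,d\xi .$$
The integrand is entire in $x$. To bound it, apply the maximum principle on a circle about the origin of radius $|x|+1$ or $|x|+3$, whichever differs from $|\xi|$ by at least $1$. This gives the bound $C'e^{\sigma|x|}$ for all $\xi$, and $C'e^{\sigma|x|}/\xi^2$ for $|\xi|\ge2|x|+6$. Hence $T$ is entire of exponential type at most $\sigma$.

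By evenness of $\Omega$, we have $T(x)+T(-x)=1$. For $x>0$,
$$T(x)=\frac{\Omega(x)}{2\pi}\int_{\mathbb R}\frac{x\,d\xi}{(x^2+\xi^2)\,\Omega(i\xi)} .$$
Equations (B1)–(B3) therefore give
$$0<T(x)\le\tfrac12\quad(0\le x\le\tfrac12),\qquad|T(x)|\le\varepsilon/x^2\quad(x\ge\tfrac12). \tag{B4}$$

**Restoring positivity.** The function $Q(x)=T(x-\frac12)-T(x+\frac12)$ is even, and $\sum_{j\in\mathbb Z}Q(x-j)=1$ by telescoping. By Eq. (B4):

- On $[0,\frac12]$, $Q(x)\ge\frac12-4\varepsilon\ge0$.
- On $[\frac12,1]$, $Q(x)\ge-\varepsilon(x+\frac12)^{-2}$.
- On $[1,\infty)$, $|Q(x)|\le\varepsilon\big[(x-\frac12)^{-2}+(x+\frac12)^{-2}\big]$.

Let $F(x)=\sin^2(\pi x)/x^2$. It has type $2\pi\le\sigma$, and $\sum_jF(x-j)=\pi^2$. Put
$$h(x)=F(x-\tfrac12)+F(x+\tfrac12)+\tfrac32F(x)+\tfrac14F(x-1)+\tfrac14F(x+1).$$
The first two terms carry the factor $\cos^2\pi x$, and the other three carry $\sin^2\pi x$. It follows at once that $h(x)\ge(x+\frac12)^{-2}$ on $[\frac12,1]$.

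For $x>1$, comparing the power series in $1/x$ term by term gives
$$\tfrac32x^{-2}+\tfrac14(x-1)^{-2}+\tfrac14(x+1)^{-2}\ge(x-\tfrac12)^{-2}+(x+\tfrac12)^{-2}.$$
So $h(x)$ is at least the right side. Consequently
$$P=\frac{Q+\varepsilon h}{1+4\pi^2\varepsilon}$$
is nonnegative, has type at most $\sigma$, is $O(x^{-2})$ on $\mathbb R$, and satisfies $\sum_jP(x-j)=1$.

**Failure probability.** For $x\in[0,1]$, telescoping and Eq. (B4) give
$$\sum_{j\ne0,1}Q(x-j)=T(x+\tfrac12)+T(\tfrac32-x)\le\tfrac{40}9\,\varepsilon .$$

Next we use $F(s)+F(1-s)\ge8$ on $[0,1]$, which is the inequality behind the textbook bound $8/\pi^2$. Since $F$ is even and decreasing on $[0,1]$, it also gives $F\ge4$ on $[-\frac12,\frac12]$. For $0\le x\le\frac12$,
$$h(x)+h(1-x)\ge F(x-\tfrac12)+\big[F(\tfrac12-x)+F(\tfrac12+x)\big]+\tfrac74\big[F(x)+F(1-x)\big]\ge26,$$
and by symmetry the bound $26$ holds on all of $[0,1]$. Therefore
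$$\sum_{j\ne0,1}P(x-j)\le\Big(\tfrac{40}9+4\pi^2-26\Big)\varepsilon\le18\,\varepsilon. \tag{B5}$$

**Passing to the circle.** Put $p(\theta)=\sum_{k\in\mathbb Z}P(\theta/a+kM)$. Its $n$th Fourier coefficient is $M^{-1}\int P(x)e^{-inax}dx$. By the Paley–Wiener theorem and continuity, this vanishes for $|n|a\ge\sigma$, that is, for $|n|\ge N+1$.

The polynomials $p(\theta-\theta_y)$ are thus nonnegative, have degree at most $N$, and sum to $1$. Lemma 1 realizes them with $N$ queries, and Eq. (B5) gives $\delta\le18\varepsilon$. Finally, $18(1+e^{-\pi})/\sqrt{2\pi}<7.5$, which proves Eq. (1). ∎

## Appendix C: Lower bound for all algorithms

We prove Theorem 1(b). In this appendix and the next we use
$$\operatorname{artanh}(\sin x)\le x(1+x^2/5)\qquad(0\le x\le\pi/4). \tag{C1}$$
The left side is $\int_0^x\sec s\,ds$, which has a nonnegative Taylor series. It therefore suffices to check $x=\pi/4$, where the inequality reads $0.8813\ldots\le0.8822\ldots$

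Let $S(\theta)$ be the probability of an output in $\{1,\dots,M/2\}$. By the definition of $\delta$ and continuity, $S\ge1-\delta$ on $[a,\pi]$ and $S\le\delta$ on $[\pi+a,2\pi]$. Put
$$f(\vartheta)=\frac{2S(\vartheta+a/2)-1}{1-\delta},\qquad\epsilon=\frac\delta{1-\delta},\qquad\kappa=\sin\frac\pi M .$$
The average $\frac14[f(\vartheta)-f(-\vartheta)+f(\pi-\vartheta)-f(\vartheta-\pi)]$ is an odd polynomial in $x=\sin\vartheta$. Write it as $x\,q(x^2)$, with $\deg q\le n=\lfloor(N-1)/2\rfloor$. Then
$$|x\,q(x^2)-1|\le\epsilon\qquad(\kappa\le x\le1).$$

Parametrize this interval by $x=\frac{1+\kappa}2|G(\tau)|$, where
$$G(\tau)=1-\rho e^{i\tau},\qquad\rho=\frac{1-\kappa}{1+\kappa}.$$
Then $r(\tau)=\frac{1+\kappa}2q(x^2)$ is a trigonometric polynomial of degree at most $n$, and
$$\big|\,r-|G|^{-1}\big|\le\epsilon\,|G|^{-1}.$$
Multiply the difference by $e^{i(n+1)\tau}/G$ and average over $\tau$. This factor contains only frequencies above $n$, so the term with $r$ vanishes. We obtain
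$$\rho^{n+1}\sum_{j\ge0}b_j\,c_{j+n+1}\,\rho^{2j}\le\frac\epsilon{1-\rho^2},$$
where $\sum_jb_jz^j=(1-z)^{-3/2}$ and $\sum_kc_kz^k=(1-z)^{-1/2}$.

Wallis's inequality gives $c_k\ge[\pi(k+\frac12)]^{-1/2}$, and this lower bound is convex in $k$. The weights $b_j\rho^{2j}(1-\rho^2)^{3/2}$ form a probability distribution with mean $\frac32\rho^2/(1-\rho^2)$. Jensen's inequality yields
$$\epsilon\ge\frac{\rho^{n+1}}{\sqrt{\pi\big(n(1-\rho^2)+3/2\big)}} .$$

Finally, $\rho=e^{-2g}$ with $g=\operatorname{artanh}\kappa$, and $(N+1)g\le\hat A$ by Eq. (C1). Hence $\rho^{n+1}\ge e^{-\hat A}$ and $n(1-\rho^2)\le4ng\le2\hat A$. This proves Eq. (2). ∎

## Appendix D: Lower bound for window functions

We prove Theorem 2. Let $B(z)=\sum_nw_nz^n$, and call $\frac1{2\pi}\int_I|B(e^{i\tau})|^2d\tau$ the *weight* of an arc $I$. The whole circle has weight $1$.

**Reduction to concentration.** With $\Delta=2\pi/R$, outcome $j$ has probability $|B(e^{i(\theta-j\Delta)})|^2/R$. For $\theta\in(-a,0)$, the incorrect outputs consist of $(M-2)R/M$ consecutive outcomes.

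Average their total probability over $\theta\in(-\Delta,0)$, and separately over $\theta\in(-a,-a+\Delta)$. This shows that two arcs of length $(M-2)a$, offset by $a-\Delta$, each have weight at most $\delta$. So the weight outside some arc of length $a+\Delta$ is at most $2\delta$.

With a random offset, the error has density $|B|^2/2\pi$. The limits $\theta\uparrow0$ and $\theta\downarrow-a$ give the same conclusion with $\Delta=0$. In particular, $2\delta\ge1-\lambda_0$ in that case.

In both cases, put $\alpha=\pi/M+\pi/(N+1)\le2\pi/M$. After a rotation, the arc $E=\{e^{i\tau}:\alpha\le|\tau|\le\pi\}$ has weight $\mu\le2\delta$.

**A pointwise bound.** The function
$$\Phi(z)=\frac{z+1+\sqrt{(z-e^{i\alpha})(z-e^{-i\alpha})}}{2\cos(\alpha/2)}$$
is the standard conformal map from the complement of $E$ onto the exterior of the unit disc, with $\Phi(\infty)=\infty$. For $|\theta|<\alpha$,
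$$|\Phi(e^{i\theta})|=e^{g(\theta)},\qquad g(\theta)=\operatorname{arcosh}\frac{\cos(\theta/2)}{\cos(\alpha/2)} .$$

The quotient $B/\Phi^{N+1}$ is analytic off $E$, vanishes at infinity, and has modulus $|B|$ on both sides of $E$. Cauchy's formula around $E$ and the Cauchy–Schwarz inequality give
$$|B(e^{i\theta})|^2e^{-2(N+1)g(\theta)}\le\frac{2\mu}\pi\int_\alpha^{2\pi-\alpha}\frac{d\tau}{|e^{i\tau}-e^{i\theta}|^2}\le\frac{4\alpha\mu}{\pi(\alpha^2-\theta^2)} .$$
Here the integral equals $\frac12\cot\frac{\alpha-\theta}2+\frac12\cot\frac{\alpha+\theta}2$.

Put $A_1=(N+1)\alpha=A+\pi$. Since $g(0)=\operatorname{artanh}\sin(\alpha/2)$, Eq. (C1) gives $2(N+1)g(0)\le\hat A+4$. For $0\le\theta<\alpha$,
$$g'(\theta)\le-\frac{\sin(\theta/2)}{2\sin(\alpha/2)}\le-\frac\theta{2\alpha} .$$
Hence $2(N+1)g(\alpha s)\le\hat A+4-A_1s^2/2$ for $|s|<1$.

**Adding the weights.** The arc $|\theta|\le\alpha-1/(N+1)$ has weight at most
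$$\frac{2\mu}{\pi^2}\,e^{\hat A+4}\int_{|s|\le1-1/A_1}\frac{e^{-A_1s^2/2}}{1-s^2}\,ds .$$
Splitting at $|s|=\frac12$ bounds the integral by
$$\tfrac43\sqrt{2\pi/A_1}+e^{-A_1/8}\ln(2A_1)=O(A^{-1/2}).$$
The two remaining arcs, each of length $1/(N+1)$, have total weight at most $1/\pi$, because $|B|^2\le N+1$. Thus
$$1-\frac1\pi\le\mu\Big(1+\frac{Ce^{\hat A}}{\sqrt A}\Big)$$
for an absolute constant $C$. Together with $\mu\le2\delta$, this proves Eq. (3). ∎

## Appendix E: The optimal expected cost

Both directions of Theorem 5 use one explicit potential. The methods are those of weighted potential theory [22].

**The potential.** For $0\le b\le a/2$ and $\operatorname{Im}\theta>0$, put
$$f_b(\theta)=\sqrt{\frac{\cos b-\cos\theta}{\cos a-\cos\theta}},\qquad u_b(\theta)=\operatorname{Im}\int_b^\theta f_b(\zeta)\,d\zeta .$$
The radicand avoids $(-\infty,0]$, and we take the root with positive real part.

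On the real axis, $f_b\ge0$ on the *bands* $\{|\theta|\le b\}\cup\{a\le|\theta|\le\pi\}$. On the *gaps* $\pm(b,a)$ we have $f_b=\mp i|f_b|$. So on the real axis $u_b$ is even and continuous. It equals $0$ on $[0,b]$, decreases strictly on $[b,a]$, and equals $-\Gamma(b)$ on $[a,\pi]$.

As a function of $z=e^{i\theta}$, $f_b$ is analytic in the unit disc and equals $1$ at $z=0$. Its boundary singularities are inverse square roots. Hence $d\nu_b=\operatorname{Re}f_b\,d\tau/2\pi$ is a probability measure on the bands, and
$$f_b=1+2\sum_{k\ge1}z^k\int e^{-ik\tau}d\nu_b(\tau).$$
Integrating term by term gives, for a constant $c_b$,
$$u_b(\theta)=\operatorname{Im}\theta+\int\ln|e^{i\theta}-e^{i\tau}|^2\,d\nu_b(\tau)+c_b. \tag{E1}$$

Extend $u_b$ by $u_b(\bar\theta)=u_b(\theta)$. The extension is harmonic across the gaps, where $\operatorname{Re}f_b=0$, and it equals $|\operatorname{Im}\theta|+O(1)$. For $b=0$ it is harmonic across all of $(-a,a)$, so only the outer band is present.

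**Proof of Theorem 5(b).** Let $P(\theta)$ be the probability of halting within $N$ queries with output $0$. By Lemma 1, $P$ has degree at most $N$. It satisfies $0\le P\le1$, and $P\le\delta$ for $a\le|\theta|\le\pi$.

As a function of $z$, the difference $\ln|P|-Nu_b$ is subharmonic off the bands and bounded above near $z=0$ and $z=\infty$. It is at most $0$ on the inner band and at most $N\Gamma(b)-L$ on the outer band.

Suppose first that $\beta=\beta(\theta)>0$. Choose $0<b<\beta$ and $N=\lfloor L/\Gamma(b)\rfloor$. The maximum principle gives $P\le e^{Nu_b}$ on the real axis. The same bound, translated, holds for every other output.

The two correct grid points are both at distance at least $\beta$ from $\theta$. So the probability of halting within $N$ queries is at most
$$\delta+2e^{Nu_b(\beta)}=o(1).$$
The expected cost is therefore at least $(1-o(1))L/\Gamma(b)$. Now let $b\uparrow\beta$.

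If $\beta=0$, take $b=0$ and $N=\lfloor(1-\eta)L/\Gamma(0)\rfloor$. The maximum principle gives $P\le e^{N\Gamma(0)-L}\le\delta^\eta$. The halting probability is again $o(1)$, and we let $\eta\downarrow0$. ∎

**Lemma 2 (verification filters).** *Fix $m$ and $\eta>0$. There is a constant $n_{\max}$ such that, for each $\beta\in[0,a/2]$, there are an integer $1\le n\le n_{\max}$ and a trigonometric polynomial $p$ of degree at most $n$ with*
$$0\le p\le1,\qquad p(\beta)=1,\qquad p(\theta)\le e^{-n(\Gamma(\beta)-\eta)}\quad(a\le|\theta|\le\pi).$$

*Proof.* Fix $\beta$ and a small $\epsilon>0$. For each $\ell$, choose points $\tau_1,\dots,\tau_\ell$ in the bands so that their empirical measures converge weakly to $\nu_\beta$. Define
$$q_\ell(\theta)=e^{\ell c_\beta}\cos^{2\lceil\epsilon\ell\rceil}\Big(\frac{\theta-\beta}2\Big)\prod_{j=1}^\ell|e^{i\theta}-e^{i\tau_j}|^2,$$
$$V(\theta)=u_\beta(\theta)+\epsilon\ln\cos^2\frac{\theta-\beta}2 .$$
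The polynomial $q_\ell$ is nonnegative and has degree at most $n=\ell+\lceil\epsilon\ell\rceil$.

By Eq. (E1), $\ell^{-1}\ln q_\ell\to V$ pointwise in the gaps. The logarithm is a decreasing limit of continuous truncations, so on every compact set we also have
$$\limsup_{\ell\to\infty}\ \max\ell^{-1}\ln q_\ell\le\max V .$$
The function $V$ attains its maximum, $0$, only at $\beta$. It is continuous there, and $\beta$ is a limit of gap points. It follows that $\ell^{-1}\ln\max q_\ell\to0$ and that the maximizers $\vartheta_\ell$ of $q_\ell$ tend to $\beta$.

Choose a small $r>0$ such that $u_\beta(a-2r)\le-\Gamma(\beta)+\epsilon$, and such that $\Gamma(\beta')\le\Gamma(\beta)+\epsilon$ whenever $|\beta'-\beta|\le r$. For large $\ell$ we then have $|\vartheta_\ell-\beta|\le r$ and
$$\frac{q_\ell(\theta)}{\max q_\ell}\le e^{-\ell(\Gamma(\beta)-2\epsilon)}\qquad(a-2r\le|\theta|\le\pi).$$
For $|\beta'-\beta|\le r$, put
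$$p(\theta)=\frac{q_\ell(\theta+\vartheta_\ell-\beta')}{\max q_\ell}.$$
This polynomial equals $1$ at $\beta'$ and is at most $e^{-\ell(\Gamma(\beta')-3\epsilon)}$ for $a\le|\theta|\le\pi$. For small $\epsilon$ and large $\ell$, it has the required properties at $\beta'$.

Finitely many such neighbourhoods cover $[0,a/2]$, which gives $n_{\max}$. ∎

**Proof of Theorem 5(a).** Fix $0<\eta<\Gamma(a/2)$. Repeat the following round until it produces an output.

1. Run textbook QPE with $\Theta(L^{5/6})$ queries to get an estimate $\tilde\theta$. Let $\theta_y$ be the nearest grid point, and put $\tilde\beta=|\tilde\theta-\theta_y|$.
2. Take the filter of Lemma 2 for $\tilde\beta$. Translate it, and reflect it if necessary, so that $p(\tilde\theta)=1$ and the exponential bound holds at distance at least $a$ from $\theta_y$. By Lemma 1 there is a one-qubit test with $n$ queries that passes with probability $p(\theta)$.
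3. Run this test
$$k=\left\lceil\frac{\ln(2/\delta)}{n(\Gamma(\tilde\beta)-\eta)}\right\rceil$$
times, and output $y$ if every run passes.

Whatever the value of $\tilde\theta$, a round gives an incorrect output with probability at most $\delta/2$.

The tail bound for textbook QPE [21] gives $|\tilde\theta-\theta|\le L^{-2/3}$ with probability $1-O(L^{-1/6})$. Bernstein's inequality gives $|p''|\le n^2$, and $p'(\tilde\theta)=0$. On this event, all the tests therefore pass with probability at least
$$1-\tfrac12kn^2L^{-4/3}=1-O(L^{-1/3}).$$
A round thus halts with probability $1-o(1)\ge\frac12$, so the total failure probability is at most $\delta$.

A round costs at most
$$O(L^{5/6})+n_{\max}+\frac{\ln(2/\delta)}{\Gamma(\tilde\beta)-\eta}$$
queries. This is always $O(L)$. Moreover, $\tilde\beta=\beta(\theta)+o(1)$ with probability $1-o(1)$, uniformly in $\theta$.

The rounds are independent and identically distributed. The expected total cost is therefore the expected cost of one round divided by its halting probability, which is at most
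$$(1+o(1))\,\frac L{\Gamma(\beta(\theta))-\eta}.$$
Letting $\eta\to0$ sufficiently slowly proves (a).

A single round has $M+1$ outcomes and costs at most $(1+o(1))L/\Gamma(a/2)$ queries. Applying both parts of Lemma 1 to it gives the coherent version described in Section III C. ∎

**Proof of Corollary 6.** Let $M_0\ge8$ be a power of two, and let $M\ge M_0$. Apply Theorem 5(a) to $U^{M/M_0}$, with grid size $M_0$ and failure probability $\delta/2$. The value of $t$ is unchanged, and a correct answer gives a correct $y$ modulo $M_0$. The expected cost is at most
$$\big(1+o(1)+O(M_0^{-2})\big)\frac{ML}{2\pi\gamma(t)},$$
where the $o(1)$ term depends only on $M_0$ and $L$.

Next apply Theorem 1(a) to $U$, with grid size $4M/M_0$ and failure probability $\delta/2$. This locates $\theta$ to within $M_0a/4$ at cost $O(ML/M_0)$. Since $M_0/4+1<M_0/2$, the two answers together determine a correct $y$.

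Choosing first $M_0$ and then $L_0$ large enough completes the proof. ∎
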